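\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Roman{ass}}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Acceleration of nonconvex splitting by long steps]{Douglas-Rachford splitting, ADMM and primal-dual methods for weakly convex optimization: acceleration by long steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On convex problems, Douglas-Rachford splitting (DRS) and ADMM converge for every stepsize, and long steps are the source of their speed. On nonconvex problems with an $L$-smooth term, the existing theory needs steps shorter than $1/L$ and promises no more than it does for the proximal gradient method. We show that long steps remain safe, and still accelerate, when the two terms are weakly convex with total modulus $\rho\ll L$. The unmodified methods converge for stepsizes up to $(1-o(1))/\sqrt{L\rho}$, and this threshold is asymptotically sharp. With steps of this order, DRS finds an $\varepsilon$-nearly stationary point in $O(\sqrt{L\rho}\,\varepsilon^{-2})$ iterations, without momentum or inner loops. We prove that no deterministic proximal splitting method does better. The convergence results come from one descent theorem, valid for every relaxed preconditioned proximal point method, including proximal ADMM and the Chambolle-Pock method. The same merit function shows that gradient descent-ascent converges globally on nonconvex--strongly concave problems with a stepsize ratio of order $\kappa$ instead of $\kappa^2$.
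\end{abstract}
\maketitle

\section{Introduction}

Consider the problem
\begin{equation}\label{eq:P}
\operatorname*{minimize}_{x\in\R^n}\ \varphi(x)=\varphi_1(x)+\varphi_2(x),
\end{equation}
where $\varphi_1$ has an $L$-Lipschitz gradient and $\varphi_2$ is proper and lower semicontinuous (lsc). Douglas-Rachford splitting with stepsize $\gamma>0$ and relaxation $\lambda\in(0,2)$ is the iteration
\begin{equation}\tag{DRS}\label{DRS}
u^k=\prox_{\gamma\varphi_1}(s^k),\qquad v^k=\prox_{\gamma\varphi_2}(2u^k-s^k),\qquad s^{k+1}=s^k+\lambda(v^k-u^k).
\end{equation}
The alternating direction method of multipliers (ADMM) with penalty $\beta=1/\gamma$ is the same iteration in other variables.

There are two global theories of these methods. If both functions are convex, any $\gamma>0$ is admissible \cite{LM,EB}. If $\varphi_1$ is also $\mu$-strongly convex, the long step $\gamma=1/\sqrt{L\mu}$ gives the accelerated complexity $O(\sqrt{L/\mu}\log(1/\varepsilon))$ \cite{GB}. Without convexity, convergence was proved for small steps by Li and Pong \cite{LP}. Themelis and Patrinos \cite{TP} then showed that the Douglas-Rachford envelope (DRE) of \cite{PSB} decreases when $\gamma<1/L$ and $\lambda$ is suitably bounded. They also showed that $1/L$ cannot be exceeded if $\varphi_2$ is allowed to be the indicator of two points.

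For $\gamma<1/L$, DRS has the same $O(L\varepsilon^{-2})$ guarantee as the proximal gradient method. An arbitrarily small amount of negative curvature in the objective thus removes the theoretical reason for preferring DRS. Yet many problems are badly conditioned and only mildly nonconvex. Examples are regression with a folded concave penalty, and consensus problems with nearly convex local losses. We prove that long steps, and the acceleration they produce, persist on such problems.

\subsection{Contributions}
Let $\varphi_i$ be $\rho_i$-weakly convex and put $\rho=\rho_1+\rho_2+\rho_1^2/L$. We assume neither convexity of the sum nor any Minty-type condition.
\begin{enumerate}
\item \emph{A nonconvex descent theorem for primal-dual splitting.} Every relaxed preconditioned proximal point method for $\varphi_1\circ A+\varphi_2$ converges under one scalar condition, \eqref{eq:cond} (Theorems \ref{thm:SD}--\ref{thm:KL}). The condition involves only the diagonal blocks of the preconditioner, and it is void for convex problems. The theorem covers DRS, classical and proximal ADMM, and the Chambolle-Pock method.
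\item \emph{Long steps.} DRS converges whenever
\[
\gamma\rho\Bigl(\gamma L+1+\frac{8}{2-\lambda}\Bigr)<1
\]
(Corollary \ref{cor:DRS}). It can diverge when $\gamma^2(L\rho_1+L\rho_2-\rho_1\rho_2)>1$ (Theorem \ref{thm:div}). So, as $\rho/L\to0$, the critical ADMM penalty is asymptotic to $\sqrt{L\rho}$ rather than to $L$.
\item \emph{Acceleration and optimality.} For an initial gap $\Delta$, DRS reaches near-stationarity in $O(\sqrt{L\rho}\,\Delta\varepsilon^{-2})$ iterations. Under a Polyak-\L ojasiewicz inequality it has an accelerated linear rate (Theorem \ref{thm:rate}). The first bound is optimal among deterministic methods that use the two proximal mappings (Theorem \ref{thm:LB}).
\item \emph{Gradient descent-ascent.} On smooth nonconvex--strongly concave problems with condition number $\kappa$, the plain method converges globally with stepsize ratio $30\kappa$ (Theorem \ref{thm:GDA}).
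\end{enumerate}
For ADMM the idea is easy to state. The method is run with a small penalty $\beta$, but its progress is measured by the augmented Lagrangian with a penalty larger than $L$.

\subsection{Comparisons \& related work}

\subsubsection{DRS and ADMM}
The global analyses in \cite{HLR,LP,WYZ,TP} need $\beta$ to be at least of order $L$. This is also true of the recent study \cite{MKLA} devoted to weakly convex problems, which assumes $\beta>\max\{\rho_2,\sqrt2L\}$. Atenas and Solodov \cite{AS} dispense with smoothness, but use vanishing stepsizes.

Longer steps have been justified when strong convexity of one term cancels the negative curvature of the other, so that the problem is convex \cite{BS,GHY,MSMC}. They have also been justified under weak Minty conditions \cite{EPLP}. The scale $1/\sqrt{L\rho}$ already appears in \cite{BS}, for a convex sum. It also appears in the work of Hurault et al.\ \cite{HCLP}, for a relaxed proximal gradient method with convex $\varphi_1$. To our knowledge, convergence of DRS or ADMM at this scale was not known for nonconvex sums.

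\subsubsection{Complexity}
The order $\sqrt{L\rho}\,\varepsilon^{-2}$ is known, in some cases up to logarithms, for schemes that apply an accelerated convex solver to a sequence of regularized subproblems \cite{CDHS18,KMM}. It is optimal for gradient methods \cite{ZG}. What is new here is that the classical splitting iteration attains it.

Our lower bound combines the chain of \cite{CDHS20}, the odd-even splitting of \cite{WS}, and long quadratic links of the kind used in \cite{LTZJ,ZYGKH}. See \cite{PZL,PTJ} for recent related bounds in minimax optimization.

\subsubsection{Merit functions and descent-ascent}
The proximal point form of splitting methods is taken from \cite{EB,HY,BCLN}. Adding a squared residual to a saddle function goes back to Brayton and Moser's stability theory of nonlinear circuits \cite{BM}. Potentials containing successive differences are also used for nonconvex primal-dual methods, for example in \cite{HH}. Our use of this device rests on an exact discrete identity and on a weight of order $\gamma L$.

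The standard global theorem for gradient descent-ascent uses a stepsize ratio of order $\kappa^2$ \cite{LJJ}, as does the analysis of its perturbed version in \cite{LNPZ}. A ratio of order $\kappa$ is necessary and sufficient for \emph{local} convergence \cite{LFDJ}. Global $O(\kappa\varepsilon^{-2})$ bounds have been obtained by adding a smoothing sequence to the method \cite{YOLH}.

\subsection{Organization of the paper}
Section \ref{sec:back} collects preliminaries. Section \ref{sec:merit} introduces the general scheme and its merit function, and Section \ref{sec:conv} proves convergence. Section \ref{sec:DRS} treats DRS, its rates and their tightness. Section \ref{sec:ADMM} treats ADMM and related methods, and Section \ref{sec:end} concludes. Two proofs are given in the Appendix.

\section{Background}\label{sec:back}

\subsection{Notation}
For a symmetric matrix $M\succeq0$ we write $\ip{a}{b}_M=\ip{Ma}{b}$ and $\|a\|_M^2=\ip aa_M$. The limiting subdifferential \cite{RW} is denoted by $\partial$. A point $x$ is \emph{stationary} for $\varphi$ if $0\in\partial\varphi(x)$. A function is \emph{$L$-smooth} if its gradient is $L$-Lipschitz.

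\subsection{Smoothness and weak convexity}
Let $h$ be proper and lsc, and let $h+\frac12\|\cdot\|_R^2$ be convex for some $R\succeq0$. When $R=\rho I$ we call $h$ \emph{$\rho$-weakly convex}. The subgradient inequality for convex functions gives
\begin{equation}\label{eq:wc}
h(x)\ge h(x')+\ip{\xi'}{x-x'}-\tfrac12\|x-x'\|_R^2\qquad\text{for all }\xi'\in\partial h(x').
\end{equation}
The graph of $\partial h$ is closed. Moreover, $h(x^k)\to h(x)$ whenever $x^k\to x$ and the points $x^k$ have bounded subgradients.

\begin{lem}[{\cite[Thm.~2.2]{TP}}]\label{lem:smooth}
Let $h$ be $L$-smooth and $\rho_1$-weakly convex, with $L>0$, and put $\tilde\rho=\rho_1+\rho_1^2/L$. Then, for all $u,u'$,
\[
h(u)\ge h(u')+\ip{\nabla h(u')}{u-u'}+\tfrac1{2L}\|\nabla h(u)-\nabla h(u')\|^2-\tfrac{\tilde\rho}2\|u-u'\|^2.
\]
\end{lem}
This is the cited inequality with Lipschitz modulus $L+\rho_1$ and hypoconvexity modulus $-\rho_1$.

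\subsection{Proximal mapping}
Let $h$ be $\rho$-weakly convex and $\gamma\rho<1$. The problem $\min_w\{h(w)+\frac1{2\gamma}\|w-s\|^2\}$ is then strongly convex. Its solution $\prox_{\gamma h}(s)$ is the unique $w$ with $(s-w)/\gamma\in\partial h(w)$. Its value $h^\gamma(s)$ is the Moreau envelope, and $\nabla h^\gamma(s)=(s-\prox_{\gamma h}(s))/\gamma$.

As in \cite{DD}, a point $x$ is \emph{$\varepsilon$-nearly stationary} for a $\rho$-weakly convex $\varphi$ if $\|\nabla\varphi^{1/(2\rho)}(x)\|\le\varepsilon$. Such an $x$ lies within $\varepsilon/(2\rho)$ of a point that has a subgradient of norm at most $\varepsilon$.

\section{A merit function for primal-dual splitting}\label{sec:merit}

We work with the more general objective
\begin{equation}\label{eq:PA}
\varphi(x)=\varphi_1(Ax)+\varphi_2(x),\qquad A\in\R^{p\times n}.
\end{equation}

\begin{ass}\label{ass}
The following hold.
\begin{enumerate}
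\item $\varphi_1:\R^p\to\R$ is $L$-smooth and $\rho_1$-weakly convex, with $L>0$. We put $\tilde\rho=\rho_1+\rho_1^2/L$.
\item $\varphi_2$ is proper and lsc, and $\varphi_2+\frac12\|\cdot\|_R^2$ is convex for some $R\succeq0$.
\item $\inf\varphi>-\infty$.
\end{enumerate}
\end{ass}

Fix $\lambda\in(0,2)$ and a symmetric, possibly singular, matrix
\[
M=\begin{pmatrix}P&B^\top\\B&Q\end{pmatrix}\succeq0\qquad\text{on }\R^n\times\R^p.
\]
We study sequences with $\xi^k\in\partial\varphi_2(x^k)$ and $y^k=\nabla\varphi_1(u^k)$ that satisfy
\begin{equation}\tag{PD}\label{PD}
\begin{pmatrix}\xi^k+A^\top y^k\\u^k-Ax^k\end{pmatrix}=Me^k,\qquad e^k=z^k-\begin{pmatrix}x^k\\y^k\end{pmatrix},\qquad z^{k+1}=z^k-\lambda e^k.
\end{equation}
The left-hand side is the residual of the optimality conditions of \eqref{eq:PA}. For convex data, \eqref{PD} is the relaxed proximal point method with preconditioner $M$. Sections \ref{sec:DRS} and \ref{sec:ADMM} give the choices of $M$ that produce the usual splitting methods.

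Only two numbers will matter. Let $q>0$ and $\alpha\ge0$ satisfy
\begin{equation}\label{eq:qa}
Q\preceq qI,\qquad R+\tilde\rho A^\top A\preceq\alpha P,\qquad \tilde\rho q\le\alpha.
\end{equation}
Thus $q$ is an inverse dual stepsize, and $\alpha$ measures the negative curvature in units of the primal stepsize. The Cauchy-Schwarz inequality for $\ip\cdot\cdot_M$ bounds the two blocks of $Me$:
\begin{equation}\label{eq:blocks}
\|(Me)_x\|\le\|P\|^{1/2}\|e\|_M,\qquad \|(Me)_y\|\le\sqrt q\,\|e\|_M.
\end{equation}
For a parameter $L'>L$, the merit function is
\begin{equation}\label{eq:V}
V_k=\underbrace{\varphi_2(x^k)+\varphi_1(u^k)+\ip{y^k}{Ax^k-u^k}}_{\textstyle\ell_k}+\frac{1+qL'}2\|e^k\|_M^2.
\end{equation}

\subsection{Properties}

\begin{prop}[Comparison with the cost]\label{prop:sand}
Under Assumption \ref{ass},
\[
\tfrac12\|e^k\|_M^2\le V_k-\varphi(x^k)\le\tfrac12\bigl(1+qL+qL'\bigr)\|e^k\|_M^2.
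\]
\end{prop}
\begin{proof}
By smoothness and \eqref{eq:blocks}, $|\varphi(x^k)-\ell_k|\le\frac L2\|Ax^k-u^k\|^2\le\frac{qL}2\|e^k\|_M^2$.
\end{proof}

To describe one iteration, drop the index $k$ and mark the next iterate with $+$. Let $d_x,d_y,d_u,d_\xi$ be the increments of $x,y,u,\xi$. Put
\[
\bar d_x=(d_x,0),\qquad \bar d_y=(0,d_y),\qquad \delta=e^+-e,\qquad \theta=\lambda/2,
\]
and
\begin{align*}
D&=\bigl[\varphi_2(x)-\varphi_2(x^+)+\ip{\xi^+}{d_x}\bigr]+\bigl[\varphi_1(u)-\varphi_1(u^+)+\ip{y^+}{d_u}\bigr],\\
\Pi&=\ip{d_\xi}{d_x}+\ip{d_y}{d_u}.
\end{align*}

\begin{prop}[Energy identity]\label{prop:id}
With $\nu=qL'+\theta$ and $w=\bar d_x+(1-\theta)\delta$,
\begin{equation}\label{eq:id}
\lambda(V-V^+)=\|w\|_M^2+\nu(1-\theta)\|\delta\|_M^2-\|d_y\|_Q^2+\lambda D+qL'\,\Pi.
\end{equation}
\end{prop}
\begin{proof}
Let $d=\bar d_x+\bar d_y$. Since $(x,y)=z-e$ and $z^+-z=-\lambda e$, we have
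\begin{equation}\label{eq:e}
\lambda e=-(d+\delta),\qquad \lambda e^+=-(d+(1-\lambda)\delta).
\end{equation}
Subtracting consecutive instances of \eqref{PD} gives $M\delta=(d_\xi+A^\top d_y,\ d_u-Ad_x)$. The terms in $A$ cancel against $d$, so
\begin{equation}\label{eq:Pi}
\ip d\delta_M=\Pi.
\end{equation}
Hence, by \eqref{eq:e},
\begin{equation}\label{eq:kin}
\tfrac\lambda2\bigl(\|e\|_M^2-\|e^+\|_M^2\bigr)=-\lambda\ip e\delta_M-\theta\|\delta\|_M^2=\Pi+(1-\theta)\|\delta\|_M^2.
\end{equation}

Next, $\ip y{Ax-u}-\ip{y^+}{Ax^+-u^+}=\ip{d_y}{u-Ax}-\ip{y^+}{Ad_x-d_u}$. Therefore
\[
\ell-\ell^+=D-\ip{\xi^++A^\top y^+}{d_x}+\ip{u-Ax}{d_y}=D-\ip{e^+}{\bar d_x}_M+\ip e{\bar d_y}_M.
\]
Insert \eqref{eq:e}. We have $\ip d{\bar d_x-\bar d_y}_M=\|\bar d_x\|_M^2-\|d_y\|_Q^2$, and $\ip\delta{\bar d_y}_M=\Pi-\ip\delta{\bar d_x}_M$ by \eqref{eq:Pi}. This gives
\[
\lambda(\ell-\ell^+)=\lambda D+\|\bar d_x\|_M^2-\|d_y\|_Q^2+2(1-\theta)\ip\delta{\bar d_x}_M-\Pi.
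\]
Add $1+qL'$ times \eqref{eq:kin} and complete the square in $\bar d_x$. The remaining coefficient of $\|\delta\|_M^2$ is $(1+qL')(1-\theta)-(1-\theta)^2=\nu(1-\theta)$.
\end{proof}

The block $B$ does not appear explicitly in \eqref{eq:id}. The one harmful term, $-\|d_y\|_Q^2$, comes from dual ascent. The term $qL'\Pi$ pays for it through the smoothness of $\varphi_1$. The price is that the negative curvature is multiplied by about $qL$.

\section{Convergence of primal-dual splitting}\label{sec:conv}

Put $\eta=8/(2-\lambda)$. The standing condition of this section is
\begin{equation}\label{eq:cond}
\boxed{\ \alpha\,(qL+1+\eta)<1.\ }
\end{equation}
It allows us to fix $L'>L$ with $\omega:=\alpha(qL'+1+\eta)<1$.

\begin{thm}[Sufficient decrease]\label{thm:SD}
Under Assumption \ref{ass} and \eqref{eq:cond}, every sequence satisfying \eqref{PD} obeys
\begin{equation}\label{eq:SD}
V_k-V_{k+1}\ge c\max\Bigl\{\|e^k\|_M^2,\ \lambda^{-2}\|x^{k+1}-x^k\|_P^2\Bigr\},
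\end{equation}
where
\[
c=\lambda\Bigl(\frac{1+\eta/\theta}{1-\omega}+\frac L{L'-L}\Bigr)^{-1}>0.
\]
In particular, $c\ge1/35$ if $\lambda=1$, $L'=2L$ and $\omega\le1/2$.
\end{thm}
\begin{proof}
Let $\Xi=\frac1L\|d_y\|^2-\tilde\rho\|d_u\|^2-\|d_x\|_R^2$. By \eqref{eq:wc} and Lemma \ref{lem:smooth}, $2D\ge\Xi$. Adding the same inequalities with the two iterates exchanged gives $\Pi\ge\Xi$. Thus
\[
\lambda D+qL'\Pi\ge\nu\,\Xi.
\]

Put $N=\|w\|_M+2\|\delta\|_M$. The definition of $w$ gives
\begin{equation}\label{eq:N}
\|d_x\|_P+\|\delta\|_M=\|\bar d_x\|_M+\|\delta\|_M\le N.
\end{equation}
Since $d_u=Ad_x+(M\delta)_y$, the triangle inequality together with \eqref{eq:qa} and \eqref{eq:blocks} yields
\[
\bigl(\tilde\rho\|d_u\|^2+\|d_x\|_R^2\bigr)^{1/2}\le\|d_x\|_{R+\tilde\rho A^\top A}+\sqrt{\tilde\rho q}\,\|\delta\|_M\le\sqrt\alpha\,N.
\]
As $\eta=4/(1-\theta)$, the Cauchy-Schwarz inequality gives
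\[
\|w\|_M^2+\nu(1-\theta)\|\delta\|_M^2\ge\frac{\nu}{\nu+\eta}N^2.
\]
Finally, $\frac\nu L\|d_y\|^2\ge\frac{L'}L\|d_y\|_Q^2$. Substituting these bounds in \eqref{eq:id},
\[
\lambda(V-V^+)\ge\frac\nu{\nu+\eta}\bigl(1-\alpha(\nu+\eta)\bigr)N^2+\frac{L'-L}L\|d_y\|_Q^2.
\]
Because $\theta\le\nu\le qL'+1$, the coefficient of $N^2$ is at least $(1-\omega)/(1+\eta/\theta)$. One more use of the Cauchy-Schwarz inequality gives
\[
V-V^+\ge c\lambda^{-2}\bigl(N+\|d_y\|_Q\bigr)^2.
\]
By \eqref{eq:e}, $-\lambda e=w+\theta\delta+\bar d_y$, so $\lambda\|e\|_M\le N+\|d_y\|_Q$. Together with \eqref{eq:N}, this proves \eqref{eq:SD}.
\end{proof}

\begin{thm}[Subsequential convergence]\label{thm:sub}
In the setting of Theorem \ref{thm:SD}, the following hold.
\begin{enumerate}
\item $\sum_k\|e^k\|_M^2\le(V_0-\inf\varphi)/c$. The sequence $\dist(0,\partial\varphi(x^k))$ is square summable, and its running minimum is $o(1/\sqrt k)$.
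\item Every cluster point $\bar x$ of $(x^k)$ is stationary, and $\varphi(\bar x)=\lim_kV_k$.
\item If $\varphi$ has bounded level sets, then $(x^k,u^k,y^k)$ is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:sand} gives $V_k\ge\inf\varphi$, so we may telescope \eqref{eq:SD}. The vector $\xi^k+A^\top\nabla\varphi_1(Ax^k)$ belongs to $\partial\varphi(x^k)$. By \eqref{eq:blocks}, its norm is at most $(\|P\|^{1/2}+L\|A\|\sqrt q)\|e^k\|_M$. This proves (1).

The function $\varphi$ is weakly convex, and these subgradients tend to zero. Hence every cluster point $\bar x$ is stationary, and $\varphi(x^k)\to\varphi(\bar x)$ along the corresponding subsequence. Since $V_k-\varphi(x^k)\to0$, (2) follows.

For (3), use $\varphi(x^k)\le V_0$, $u^k-Ax^k\to0$ and $y^k=\nabla\varphi_1(u^k)$.
\end{proof}

\begin{thm}[Global convergence]\label{thm:KL}
In the setting of Theorem \ref{thm:SD}, suppose that $P\succ0$, that $\varphi_1$ and $\varphi_2$ are semialgebraic, and that $(x^k)$ is bounded. Then $(x^k)$ has finite length and converges to a stationary point.
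\end{thm}
\begin{proof}
See Appendix \ref{app:KL}.
\end{proof}

\section{Douglas-Rachford splitting}\label{sec:DRS}

In this section Assumption \ref{ass} holds with $A=I$ and $R=\rho_2I$, and $\rho$ is any number with $\rho\ge\tilde\rho+\rho_2$. Take
\[
M=\begin{pmatrix}\gamma^{-1}I&I\\I&\gamma I\end{pmatrix},\qquad q=\gamma,\qquad\alpha=\gamma\rho.
\]
Given a sequence generated by \eqref{DRS}, put
\[
x^k=v^k,\qquad y^k=(s^k-u^k)/\gamma,\qquad \xi^k=(2u^k-s^k-v^k)/\gamma.
\]
Let $z^0=(s^0,0)$, and define $e^k$ and $z^{k+1}$ as in \eqref{PD}. By induction, $z_x^k+\gamma z_y^k=s^k$ and $e_x^k+\gamma e_y^k=u^k-v^k$. So \eqref{PD} holds, with $\|e^k\|_M^2=\|u^k-v^k\|^2/\gamma$.

Recall from \cite{TP} that the DRE at $s^k$ equals $E_\gamma(u^k)$, where
\begin{equation}\label{eq:E}
E_\gamma(u)=\min_w\Bigl\{\varphi_1(u)+\ip{\nabla\varphi_1(u)}{w-u}+\varphi_2(w)+\tfrac1{2\gamma}\|w-u\|^2\Bigr\}.
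\end{equation}
For $u=u^k$ the minimizer is $v^k$. Hence $V_k=E_\gamma(u^k)+\frac{L'}2\|u^k-v^k\|^2$, and we obtain the following.

\begin{cor}[Convergence of DRS with long steps]\label{cor:DRS}
Let $\lambda\in(0,2)$ and $\gamma\rho\bigl(\gamma L+1+\frac8{2-\lambda}\bigr)<1$. Then \eqref{DRS} is well defined, and for suitable $L'>L$ and $c>0$,
\[
V_{k+1}\le V_k-\tfrac c\gamma\|u^k-v^k\|^2.
\]
The conclusions of Theorems \ref{thm:sub} and \ref{thm:KL} apply with $x^k=v^k$.
\end{cor}

\subsection{Accelerated rates}
With a constant long step, $V_0$ contains the initial residual, which may be large. We remove this dependence by letting the stepsize grow during the first $O(\sqrt{L/\rho})$ iterations.

Assume $0<\rho\le L$, which can be arranged by enlarging $L$ or $\rho$. Starting from $u^0\in\dom\varphi_2$, let
\begin{equation}\label{eq:ramp}
\begin{aligned}
v^k&=\prox_{\gamma_k\varphi_2}\bigl(u^k-\gamma_k\nabla\varphi_1(u^k)\bigr),&\qquad \gamma_k&=\min\Bigl\{\frac{k+1}{150L},\bar\gamma\Bigr\},\\
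u^{k+1}&=\prox_{\gamma_k\varphi_1}\bigl(v^k+\gamma_k\nabla\varphi_1(u^k)\bigr),&\bar\gamma&=\frac1{20\sqrt{L\rho}}.
\end{aligned}
\end{equation}
Each iteration is one step of \eqref{DRS} with $\lambda=1$, started from $u^k+\gamma_k\nabla\varphi_1(u^k)$. This is the usual way of varying the penalty in ADMM; see \cite{LT}. The gradient $\nabla\varphi_1(u^{k+1})$ is a by-product of the proximal step. We have not optimized the numerical constants.

Let $u+r_\gamma(u)$ denote the minimizer in \eqref{eq:E}, and put
\[
W_\gamma(u)=E_\gamma(u)+L\|r_\gamma(u)\|^2.
\]

\begin{lem}\label{lem:aux}
Let $0<\gamma\le\gamma'\le\bar\gamma$ and $u\in\R^n$. Put $r=r_\gamma(u)$, $r'=r_{\gamma'}(u)$ and $v=u+r$. Then
\begin{enumerate}
\item $\|\nabla\varphi^{1/(2\rho)}(v)\|\le3\|r\|/\gamma$;
\item $W_{\gamma'}(u)\le W_\gamma(u)+\frac{40}{19}L(\gamma'-\gamma)\|r'\|^2/\gamma'$.
\end{enumerate}
\end{lem}
\begin{proof}
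Note that $\gamma'\rho\le1/20$ and that $-\nabla\varphi_1(u)-r/\gamma\in\partial\varphi_2(v)$.

(1) Let $\hat x=\prox_{\varphi/(2\rho)}(v)$, $d=\hat x-v$ and $g=\nabla\varphi_1(\hat x)-\nabla\varphi_1(u)$. Then $-2\rho d-\nabla\varphi_1(\hat x)\in\partial\varphi_2(\hat x)$. Applying \eqref{eq:wc} at $v$ and at $\hat x$ gives
\[
(2\rho-\rho_2)\|d\|^2\le\tfrac1\gamma\ip rd-\ip gd.
\]
Lemma \ref{lem:smooth} gives $\ip g{d+r}\ge\|g\|^2/L-\tilde\rho\|d+r\|^2$. Hence
\[
-\ip gd\le\tfrac L4\|r\|^2+\tilde\rho(\|d\|+\|r\|)^2.
\]
Combining the two bounds, $\rho\|d\|^2\le(\frac1\gamma+2\rho)\|r\|\|d\|+\frac54L\|r\|^2$. It follows that
\[
\rho\|d\|\le\Bigl(\tfrac1\gamma+2\rho+\sqrt{\tfrac54L\rho}\Bigr)\|r\|\le\tfrac3{2\gamma}\|r\|.
\]
Since $\nabla\varphi^{1/(2\rho)}(v)=-2\rho d$, this proves (1).

(2) Put $a=1/\gamma-\rho_2$ and $a'=1/\gamma'-\rho_2$, so that $a\ge a'>0$. Applying \eqref{eq:wc} at $u+r$ and at $u+r'$ gives $\ip{ar-a'r'}{r'-r}\ge0$. By the Cauchy-Schwarz inequality,
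\[
(a\|r\|-a'\|r'\|)(\|r\|-\|r'\|)\le0.
\]
This forces $a\|r\|\ge a'\|r'\|$. Therefore
\[
\|r'\|^2-\|r\|^2\le2\Bigl(1-\frac{a'}a\Bigr)\|r'\|^2=\frac{2(\gamma'-\gamma)}{\gamma'(1-\gamma\rho_2)}\|r'\|^2.
\]
The claim follows because $E_{\gamma'}\le E_\gamma$.
\end{proof}

\begin{thm}[Acceleration]\label{thm:rate}
Consider \eqref{eq:ramp}, and let $\Delta=\varphi(u^0)-\inf\varphi$.
\begin{enumerate}
\item We have $\sum_k\gamma_k\|\nabla\varphi^{1/(2\rho)}(v^k)\|^2\le630\Delta$. Consequently, if $\varepsilon^2\le\rho\Delta$, an $\varepsilon$-nearly stationary $v^k$ is found within
\[
O\bigl(\sqrt{L\rho}\,\Delta\,\varepsilon^{-2}\bigr)
\]
iterations.
\item Suppose that $\dist^2(0,\partial\varphi(x))\ge2\mu(\varphi(x)-\inf\varphi)$ for all $x$ and some $\mu>0$. Then $\varphi(v^k)-\inf\varphi\le\varepsilon$ after
\[
O\Bigl(\bigl(\sqrt{L/\rho}+\sqrt{L\rho}/\mu\bigr)\log(2+\Delta/\varepsilon)\Bigr)
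\]
iterations. If $\tilde\rho+\rho_2\le\mu\le L$, the choice $\rho=\mu$ gives $O(\sqrt{L/\mu}\log(2+\Delta/\varepsilon))$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $r^k=v^k-u^k$ and $W_k=W_{\gamma_k}(u^k)$. With $\lambda=1$, $L'=2L$ and $\gamma\le\bar\gamma$, we have $\omega=\gamma\rho(2\gamma L+9)\le1/2$. Theorem \ref{thm:SD} thus gives
\begin{equation}\label{eq:W}
W_{\gamma_k}(u^{k+1})\le W_k-\frac{\|r^k\|^2}{35\gamma_k}.
\end{equation}

(1) Since $\frac{40}{19\cdot150}\le\frac1{70}$, Lemma \ref{lem:aux}(2) gives
\[
W_{k+1}\le W_{\gamma_k}(u^{k+1})+\frac{\|r^{k+1}\|^2}{70\gamma_{k+1}}.
\]
So $U_k=W_k-\|r^k\|^2/(70\gamma_k)$ satisfies $U_{k+1}\le U_k-\|r^k\|^2/(70\gamma_k)$. By Proposition \ref{prop:sand}, $U_k\ge\varphi(v^k)\ge\inf\varphi$. By strong convexity of the problem in \eqref{eq:E},
\[
E_{\gamma_0}(u^0)\le\varphi(u^0)-\tfrac12(1/\gamma_0-\rho_2)\|r^0\|^2,
\]
and hence $U_0\le W_0\le\varphi(u^0)$. Therefore $\sum_k\|r^k\|^2/\gamma_k\le70\Delta$, and Lemma \ref{lem:aux}(1) gives the stated sum. The complexity bound follows because $\gamma_k=\bar\gamma$ for $k\ge k_0=\lceil7.5\sqrt{L/\rho}\,\rceil$.

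(2) Let $k\ge k_0$, drop the index, and define $\hat x$ and $d$ as in the proof of Lemma \ref{lem:aux}. Then $\|d\|\le3\|r\|/(2\bar\gamma\rho)$, and $1/(\bar\gamma^2\rho)=400L$. Applying \eqref{eq:wc} to $\varphi_1$ at $u$ and to $\varphi_2$ at $v$,
\[
W-\varphi(\hat x)\le\bigl(\tfrac1{2\bar\gamma}+L\bigr)\|r\|^2+\tfrac1{\bar\gamma}\|r\|\|d\|+\tfrac\rho2(\|d\|+\|r\|)^2\le1512L\|r\|^2.
\]
Since $-2\rho d\in\partial\varphi(\hat x)$, the hypothesis gives $\varphi(\hat x)-\inf\varphi\le1800(L\rho/\mu)\|r\|^2$. Thus
\[
W_k-\inf\varphi\le1800L(1+\rho/\mu)\|r^k\|^2.
\]
By \eqref{eq:W}, $W_k-W_{k+1}\ge\frac47\sqrt{L\rho}\,\|r^k\|^2$. So $W_k-\inf\varphi$ decreases geometrically at the required rate. Finally, $W_{k_0}-\inf\varphi\le2\Delta$ by the proof of (1), and $\varphi(v^k)\le W_k$.
\end{proof}

\subsection{Tightness of the results}

\begin{thm}[Longer steps can diverge]\label{thm:div}
Let $0\le\rho_1\le L$ and $0\le\rho_2<L$. Suppose that $\gamma\rho_1<1$, $\gamma\rho_2<1$ and
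\[
\gamma^2(L\rho_1+L\rho_2-\rho_1\rho_2)>1.
\]
Then there are functions on $\R^2$ that satisfy Assumption \ref{ass} with these constants, have a strongly convex sum, and make \eqref{DRS} diverge for every $\lambda>0$ and almost every $s^0$.
\end{thm}
\begin{proof}
Let $\varphi_1(x)=\frac12(Lx_1^2-\rho_1x_2^2)$. For a unit vector $a$, let $\varphi_2=-\frac{\rho_2}2\|\cdot\|^2$ on the line $\R a$ and $+\infty$ elsewhere. On this line $\varphi$ has curvature $h(a)=(L+\rho_1)a_1^2-\rho_1-\rho_2$.

The reflections $R_i=2\prox_{\gamma\varphi_i}-I$ are linear, and $s^+=(1-\theta)s+\theta R_2R_1s$. The eigenvalues of $R_1$ are $\frac{1-\gamma L}{1+\gamma L}$ and $\frac{1+\gamma\rho_1}{1-\gamma\rho_1}$. Those of $R_2$ are $-1$ and $\frac{1+\gamma\rho_2}{1-\gamma\rho_2}$. Hence
\[
\det(R_2R_1)=\frac{\gamma L-1}{\gamma L+1}\cdot\frac{1+\gamma\rho_1}{1-\gamma\rho_1}\cdot\frac{1+\gamma\rho_2}{1-\gamma\rho_2}.
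\]
The displayed hypothesis says exactly that this number exceeds $1$.

Choose $a_1^2=(\rho_1+\rho_2)/(L+\rho_1)\in(0,1)$. Then $h(a)=0$, and $a+\gamma\nabla\varphi_1(a)\ne0$ is a fixed point of $R_2R_1$. So the eigenvalues of $R_2R_1$ are $1$ and $\det(R_2R_1)>1$. Increasing $a_1^2$ slightly makes $h(a)>0$ and preserves a real eigenvalue greater than $1$. The DRS map then has such an eigenvalue as well.
\end{proof}

For fixed $\lambda$, both Corollary \ref{cor:DRS} and Theorem \ref{thm:div} give the threshold $(1+o(1))/\sqrt{L(\rho_1+\rho_2)}$ as $(\rho_1+\rho_2)/L\to0$. As $\rho_2\to L$, the bound of Theorem \ref{thm:div} tends to the value $1/L$ found in \cite{TP}.

Next we show that no other algorithm improves on Theorem \ref{thm:rate}(1). An \emph{oracle call} specifies a point $s$ and a stepsize $\gamma<1/\rho$. It returns $\nabla\varphi_1(s)$, and also $\varphi_i(s)$ and $\prox_{\gamma\varphi_i}(s)$ for $i=1,2$.

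\begin{thm}[Optimality]\label{thm:LB}
There is an absolute constant $c_0>0$ with the following property. Let $0<\rho\le L$ and $0<\varepsilon^2\le c_0\rho\Delta$. Consider a deterministic algorithm that outputs an $\varepsilon$-nearly stationary point of every problem \eqref{eq:P}, in any dimension, in which $\varphi_1$ is convex and $L$-smooth, $\varphi_2$ is $\rho$-weakly convex, and $\varphi(0)-\inf\varphi\le\Delta$. Then, on some such problem, it makes at least $c_0\sqrt{L\rho}\,\Delta\varepsilon^{-2}$ oracle calls.
\end{thm}
\begin{proof}
See Appendix \ref{app:LB}.
\end{pro_of_placeholder_removed}
\end{document}
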